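\documentclass[10pt, reqno]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Hess}{Hess}

\numberwithin{equation}{section}

\begin{document}

\title{Circumference and area of convex disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chambers, Croke, Liokumovich and Wen proved that a ball $B(p,R)$ in a complete Riemannian surface has area at least $\frac 8\pi R^2$ if $R$ is at most half the convexity radius. We give an elementary proof, which follows one distance function around a circle. It shows that the circle of radius $r<R$ about $p$ has length at least $(\pi+2)r$. Integrating gives the theorem with the slightly larger constant $1+\frac\pi2$.
\end{abstract}

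\maketitle

\section{Introduction}

Throughout this note $M$ is a complete Riemannian surface, $B(p,R)$ is the open ball of radius $R$ about $p$, and $L$ denotes length. The convexity radius $\conv(M)$ is the supremum of the numbers $\rho$ such that every ball of radius less than $\rho$ is convex, in the sense that two of its points are joined by exactly one minimizing geodesic, and this geodesic stays in the ball. The injectivity radius satisfies $\inj(M)\geq 2\conv(M)$ (see \cite{Be} for compact $M$ and \cite[Section 2]{Di} in general). We need only the weaker inequality $\inj(M)\geq\conv(M)$.

Berger conjectured that, in any dimension, a ball of radius at most half the injectivity radius has at least the volume of the round hemisphere with the same intrinsic radius. For a surface the assertion is that
\begin{equation}\label{berger}
\Area(B(p,R))\geq \frac 8\pi R^2
\end{equation}
whenever $R\leq\frac12\inj(M)$.

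Bounds with smaller constants were found by Berger \cite{Be} for surfaces and by Croke \cite{Cr} in all dimensions, and Croke \cite{Cr1} later reached $\frac{8-\pi}{2}R^2$ for surfaces. Chambers, Croke, Liokumovich and Wen \cite[Theorem 1.3]{CCLW} proved \eqref{berger} for $R\leq\frac12\conv(M)$. They glue two copies of a half disk into a projective plane, compute its systole, smooth the metric, and apply Pu's inequality \cite{Pu}, whose classical proof rests on uniformization. A recent preprint of Li \cite{Li} proves Berger's conjecture in full, and so gives a second proof of their theorem. Li averages a family of weights on the unit tangent bundle along chords, using the invariance of Liouville measure. The weights are then removed by an integral identity on the hemisphere, followed by a limit at small radius.

Our purpose is to prove the theorem of \cite{CCLW} using only geodesic polar coordinates and calculus. The argument also improves the constant a little.

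\begin{theorem}\label{main}
Let $M$ be a complete Riemannian surface, $p\in M$, and $0<R\leq\frac12\conv(M)$. Then
$$\Area(B(p,R))\geq\Big(1+\frac\pi2\Big)R^2>\frac8\pi R^2.$$
\end{theorem}

The hemisphere gives equality in \eqref{berger}, but it is excluded by the hypothesis $R\leq\frac12\conv(M)$, as Cossarini and Sabourau point out in \cite{CS}. We do not claim that $1+\frac\pi2$ is optimal. Our argument depends on convexity, so it does not recover Li's larger range of radii.

\bigskip

The theorem comes from the bound $L(\partial B(p,r))\geq(\pi+2)r$ of Corollary \ref{length}. Its starting point is classical. The ends $q$ and $q'$ of a diameter cut the circle into two arcs, and along each arc the distance from $q$ goes from $0$ to $2r$. This already gives length $4r$ and area $2R^2$. What we add is that convexity slows this distance down once it exceeds $r$: to go from $r$ to $2r$ it needs an arc of length at least $\frac\pi2r$, rather than $r$.

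The idea of using the convexity of the distance from a boundary point along geodesics through $p$ is due to \cite[Lemma 2.1 and Corollary 2.2]{CCLW}. There it is applied to the value at the midpoint of a diameter, and here to the slope at the end of a radius.

\section{The Proof}

Fix $q\in M$ and let $f=d(q,\cdot)$. Because $\conv(M)\leq\inj(M)$, the function $f$ is smooth and $|\nabla f|=1$ on the set $\{0<f<\conv(M)\}$. We begin by proving the well-known fact that it is convex there.

\begin{lemma}\label{convex}
If $0<f(x)<\conv(M)$, then $\Hess f\geq0$ at $x$.
\end{lemma}

\begin{proof}
Differentiating $|\nabla f|^2=1$ gives $\Hess f(\nabla f,\cdot)=0$, so it is enough to consider a vector $v\in T_xM$ orthogonal to $\nabla f$. Suppose that $\Hess f(v,v)<0$, and let $\sigma(t)=\exp_x(tv)$. Then $f\circ\sigma$ has a strict local maximum at $0$. For small $\varepsilon>0$ the geodesic $\sigma|_{[-\varepsilon,\varepsilon]}$ is minimizing, and we can choose $\rho$ with $f(\sigma(\pm\varepsilon))<\rho<f(x)$. The convex ball $B(q,\rho)$ contains the ends of this geodesic but not its midpoint $x$, a contradiction.
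\end{proof}

Now let $0<r<\frac12\conv(M)$. Since $r<\inj(M)$, the circle $S=\partial B(p,r)$ is a smooth simple closed curve, and by the Gauss lemma it is orthogonal to the radii from $p$. Take the point $q$ on $S$, so that $f(p)=r$. The lemma bounds the radial component of $\nabla f$ on $S$ from below, which leaves less room for the tangential component.

\begin{corollary}\label{slope}
Let $x\in S$ satisfy $f(x)\geq r$, and let $T$ be a unit vector tangent to $S$ at $x$. Then
$$\langle\nabla f,T\rangle^2+\Big(\frac{f(x)}{r}-1\Big)^2\leq1.$$
\end{corollary}

\begin{proof}
Let $\gamma:[0,r]\to M$ be the unit speed radius from $p$ to $x$. It meets $S$ only at $x$, and $x\neq q$, so it avoids $q$. With the triangle inequality this gives $0<f\leq2r<\conv(M)$ along $\gamma$. By Lemma \ref{convex} the function $f\circ\gamma$ is convex, so its final slope is at least its average slope:
$$\langle\nabla f,\gamma'(r)\rangle\geq\frac{f(x)-f(p)}{r}=\frac{f(x)}{r}-1\geq0.$$
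The vectors $T$ and $\gamma'(r)$ form an orthonormal basis, so $\langle\nabla f,T\rangle^2+\langle\nabla f,\gamma'(r)\rangle^2=1$, and the inequality follows.
\end{proof}

\begin{corollary}\label{length}
If $0<r<\frac12\conv(M)$, then $L(\partial B(p,r))\geq(\pi+2)r$.
\end{corollary}

\begin{proof}
Let $q'\in S$ be the other end of the diameter from $q$ through $p$. This geodesic has length $2r<\inj(M)$, so it minimizes and $f(q')=2r$. The points $q$ and $q'$ cut $S$ into two arcs. Let $c:[0,\ell]\to S$ be either one, parametrized by arc length from $q$ to $q'$, and put
$$u(s)=\frac{f(c(s))}{r}-1.$$
Then $u$ is continuous on $[0,\ell]$ and smooth for $s>0$, with $u(0)=-1$ and $u(\ell)=1$. Let $a$ be the last time at which $u=0$, and let $b$ be the first time after $a$ at which $u=1$.

Since $c$ has unit speed, $a\geq d(q,c(a))=r$. On $(a,b)$ we have $0<u<1$, and Corollary \ref{slope} reads $(ru')^2+u^2\leq1$. Hence
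$$(\arcsin u)'=\frac{u'}{\sqrt{1-u^2}}\leq\frac1r\qquad\text{on }(a,b).$$
The function $\arcsin u$ is continuous on $[a,b]$ and goes from $0$ to $\frac\pi2$, so $b-a\geq\frac\pi2r$. Therefore each of the two arcs has length $\ell\geq b\geq r+\frac\pi2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{length} applies to every $r\in(0,R)$. Integrating in polar coordinates about $p$,
$$\Area(B(p,R))=\int_0^RL(\partial B(p,r))\,dr\geq\int_0^R(\pi+2)r\,dr=\Big(1+\frac\pi2\Big)R^2.$$
Finally, $1+\frac\pi2>\frac8\pi$ because $\pi(\pi+2)>3.14\cdot5.14>16$.
\end{proof}

\end{document}
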